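# Permutation entropy equals dynamical entropy for smooth systems in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandt, Keller and Pompe proved that the ordinal patterns of a piecewise monotone interval map compute its topological and Kolmogorov–Sinai entropies. We prove the same for every $C^\infty$ diffeomorphism of a compact manifold, seen through almost any scalar observable, simultaneously for all invariant measures. For a given invariant measure we prove the metric equality, and a Shannon–McMillan–Breiman theorem for ordinal patterns, for all $C^{1+\alpha}$ maps, allowing critical points and singularities. The equality fails for $C^1$ maps.

## 1. Introduction

Let $T:X\to X$ be a map and $f:X\to\mathbb R$ an observable. Write $x_i=T^ix$. The *ordinal pattern* of length $n$ is
$$\Pi_n(x)=\big(\operatorname{sgn}(f(x_j)-f(x_i))\big)_{0\le i<j<n}.$$
Let $\#\Pi_n$ be the number of patterns that occur, and let $H_\mu(\Pi_n)$ be the Shannon entropy of the pattern under an invariant probability measure $\mu$. The growth rate of $H_\mu(\Pi_n)$ is the *permutation entropy* of Bandt and Pompe [BP].

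Ties are often broken by time order, which gives a coarser pattern $\Pi_n'$. Our upper bounds are proved for $\Pi_n$ and our lower bounds hold for $\Pi'_n$, so all results hold with either convention.

### Previous results

The central problem of the subject is to decide when permutation entropy equals the Kolmogorov–Sinai entropy $h_\mu(T)$; see [KMS, §4] and [GK2].

* **Interval maps, with $f(x)=x$.** Bandt, Keller and Pompe [BKP] proved the metric and topological equalities for piecewise monotone maps. Gutjahr and Keller [GK1] extended the metric equality to countably many monotone pieces forming a partition of finite entropy.
* **General systems.** Keller [Ke] and Antoniouk, Keller and Maksymenko [AKM] expressed $h_\mu(T)$ as an iterated limit over ordinal partitions of generating observables. This bounds permutation entropy only from below.
* **A modified definition.** Equality is known if one first discretizes the space [AKK, AK]. In [AKK] it is conjectured that the original and modified definitions agree for "non-pathological" systems.
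* **Counterexamples.** Misiurewicz [Mi] disproved the topological equality for continuous interval maps. Maga and Szepessy [MS] recently disproved the metric equality, even for generic continuous Lebesgue-preserving interval maps.

I know of no earlier equality theorem for a general class of systems in dimension two or more.

### New results

**Theorem A.** *Let $X\subset\mathbb R^N$ be compact. Let $T:X\to X$ be the restriction of a $C^\infty$ map, with $|Tx-Ty|\ge c|x-y|$ on $X$ for some $c>0$. Let $f_0\in C^\infty(\mathbb R^N)$. For Lebesgue almost every polynomial $P$ of degree at most $4N+1$, the observable $f=f_0+P$ satisfies*
$$\lim_{n\to\infty}\frac1n\log\#\Pi_n=h_{\rm top}(T)$$
*and, simultaneously for all invariant probability measures $\mu$,*
$$\lim_{n\to\infty}\frac1nH_\mu(\Pi_n)=h_\mu(T).$$

This covers every $C^\infty$ diffeomorphism of a compact manifold, and every compact invariant set of a $C^\infty$ diffeomorphism. The polynomials form a probe, so the good observables are prevalent in the sense used in [AKM].

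For a fixed measure much less is needed. Let $X\subset\mathbb R^N$ be a bounded Borel set with a probability measure $\mu$. Call a Borel map $F:X\to\mathbb R^p$ **tame** if there are $\alpha\in(0,1]$, a Borel field of linear maps $DF(x)$, and a Borel function $G\ge1$ with $\log G\in L^1(\mu)$, such that $\|DF(x)\|\le G(x)$ and
$$|F(y)-F(z)-DF(x)(y-z)|\le G(x)\,r^\alpha|y-z| \tag{1}$$
whenever $x,y,z\in X$ and $|y-x|,|z-x|\le r\le 1/G(x)$.

Every $C^{1+\alpha}$ map on a compact manifold is tame for every measure. Singularities of Katok–Strelcyn type [KS] are also allowed. It suffices that the first two derivatives grow at most like a negative power of the distance to a closed singular set, and that the logarithm of this distance is integrable.

**Theorem B.** *Let $T:X\to X$ preserve $\mu$, and let $T$ and $f_0:X\to\mathbb R$ be tame. For all $a\in\mathbb R^N$ outside a set of Hausdorff dimension at most $N-1$, the observable $f_a=f_0+\langle a,\cdot\rangle$ satisfies*
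$$\lim_{n\to\infty}\frac1nH_\mu(\Pi_n)=h_\mu(T).$$
*Moreover, $-\frac1n\log\mu\{y:\Pi_n(y)=\Pi_n(x)\}$ converges, almost everywhere and in $L^1$, to the entropy $h(x)$ of the ergodic component of $x$.*

Taking $N=1$ and $f_0=0$ gives the equality with $f(x)=x$ for every $C^{1+\alpha}$ interval map and every invariant measure.

The last theorem shows that $C^1$ regularity is not enough, that some observables must be excluded, and that Theorem A fails for non-injective maps.

**Theorem C.**

1. *There are a $C^1$ map of $[0,1]$ and an ergodic measure $\mu$ of entropy zero such that $\limsup\frac1nH_\mu(\Pi_n)>0$ for every strictly monotone observable.*
2. *Let $T$ be a homeomorphism of a compact $X\subset\mathbb R^N$, and let $\mu$ be invariant with no mass on periodic points. Then some $C^\infty$ observable has $\frac1nH_\mu(\Pi_n)\to\infty$.*
3. *There is a $C^\infty$ map of $[-1,1]$ with zero topological entropy such that $\#\Pi_n\ge2^{n-1}$ for every $C^1$ observable with $f'(0)\ne0$.*

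I do not know whether exceptional observables with too large a permutation entropy exist in the real-analytic category.

The difficulty in Theorems A and B is that a pattern compares values which may be arbitrarily close, so no fixed resolution determines it. We show that, given an approximate orbit, nearly all comparisons are signs of polynomials in $o(n/\log n)$ real variables. Such polynomials have only $e^{o(n)}$ sign vectors.

## 2. Preliminaries

Finite-valued functions are identified with partitions. Put $\mathcal Q^n=\bigvee_{i<n}T^{-i}\mathcal Q$ and $h(\mathcal Q)=\lim\frac1nH(\mathcal Q^n)$. Write $F_i=f\circ T^i$. Constants $C$ do not depend on $n$ or on the point. The seminorm $\|g\|_r$ is the largest supremum norm of the derivatives of $g$ of orders $1,\dots,r$.

Besides textbook results, we use the following three.

**Sign vectors** [Wa, PR]. A list of $M$ real polynomials of degree at most $d$ in $D$ variables has at most $(CdM)^D$ sign vectors in $\{-,0,+\}^M$, where $C$ is absolute.

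**Yomdin's reparametrization theorem** [Yo, Gr; see also Bu]. Let $T:\mathbb R^N\to\mathbb R^N$ be $C^\infty$ with compact support. For every $r$ and $\gamma>0$ there are $\varepsilon_0,C>0$ such that every Bowen ball
$$\mathcal B_n(y,\varepsilon_0)=\{z:|T^iz-T^iy|\le\varepsilon_0\text{ for }0\le i<n\}$$
is covered by the images of at most $Ce^{\gamma n}$ maps $\psi:[0,1]^N\to\mathbb R^N$ satisfying $\|T^i\circ\psi\|_r\le1$ for $0\le i<n$.

**The ordinal formula.** Let $h(f)$ be the Kolmogorov–Sinai entropy of the stationary process $(F_i)_{i\ge0}$. Then $h(\Pi_d')\to h(f)$ as $d\to\infty$. This is [AKM, Theorem 2.5], applied to the shift on $\mathbb R^{\mathbb N}$. Since $\Pi_n'$ determines $\Pi_d'\circ T^i$ for $i\le n-d$, it follows that
$$\liminf\tfrac1nH_\mu(\Pi_n')\ge h(f). \tag{2}$$

We also use that one more index can be inserted into a pattern on at most $n$ indices in at most $2n+1$ ways.

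## 3. Proof of Theorem A

Extend $T$ to a compactly supported smooth map, and multiply observables by a fixed cutoff equal to $1$ near $X$. By the chain rule, a composition of $k$ maps with uniformly bounded $\|\cdot\|_r$ has $\|\cdot\|_r\le e^{C_rk}$. Fix $\Lambda\ge\max(2,1/c)$ with $\|T^i\|_2\le\Lambda^{i/2}$ for all $i$. Then $\|F_i\|_2\le C\Lambda^i$. Put
$$m=2N+1,\qquad B=3m^2.$$

### 3.1. A typical observable has few near-ties

The next lemma combines the polynomial probes of [SYC] with a discretization in the spirit of [KH].

**Lemma 1.** *For almost every $P$, all sufficiently small $\varepsilon$, and all $n$ with $\Lambda^n\le1/\varepsilon$, neither of the following configurations exists. Here $l$ runs from $1$ to $m$.*

(i) *Points $x,y\in X$ and indices $i_l,j_l<n$ such that the $2m$ points $x_{i_l},y_{j_l}$ have mutual distances at least $\varepsilon$, and $|F_{i_l}(x)-F_{j_l}(y)|\le\varepsilon^B$ for all $l$.*

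(ii) *A point $x\in X$, a unit vector $u$ and indices $i_l<n$ such that the points $x_{i_l}$ have mutual distances at least $\varepsilon$, and $|DT^{i_l}(x)u|\ge\varepsilon$ and $|DF_{i_l}(x)u|\le\varepsilon^B$ for all $l$.*

*Proof.* Restrict $P$ to a ball. Let $\eta=2^{-k}\le\varepsilon<2\eta$, so that $n\le k$. Move $(x,y)$, respectively $(x,u)$, to a fixed $\eta^{B+1}$-net of $X\times X$, respectively $X\times S^{N-1}$. The net has at most $C\eta^{-2N(B+1)}$ points, and every quantity in the statement changes by at most $C\eta^B$.

At the net point the lower bounds therefore hold with $\eta/2$, and $m$ specified affine functions of $P$ have absolute value at most $C\eta^B$.

Denote the separated points by $z_s$ and put
$$L_s(z)=\prod_{t\ne s}\frac{\langle z-z_t,\,z_s-z_t\rangle}{|z_s-z_t|^2}.$$
In case (i), the polynomials $L_s$ belonging to the points $x_{i_l}$ are dual to the linear parts of the $m$ affine functions. In case (ii), with $w_l=DT^{i_l}(x)u$, dual polynomials are $|w_l|^{-2}\langle z-z_l,w_l\rangle L_l(z)^2$.

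All these polynomials have degree at most $2m-1=4N+1$ and norm at most $C\eta^{-2m}$. So the linear map to $\mathbb R^m$ has all singular values at least $\eta^{2m}/C$, and the set of $P$ in question has measure at most $C\eta^{m(B-2m)}$.

Summing over net points and indices gives the bound
$$Ck^{2m}\eta^{m(B-2m)-(m-1)(B+1)}=Ck^{2m}\eta^{m^2-m+1}.$$
This is summable in $k$, and Borel–Cantelli applies. ∎

Fix such a $P$ from now on.

### 3.2. Patterns in a Bowen ball

**Proposition 2.** *For each $\gamma>0$ there is $\varepsilon_0>0$ such that, for all large $n$, the pattern $\Pi_n$ takes at most $e^{3\gamma n}$ values on each set $X\cap\mathcal B_n(y,\varepsilon_0)$.*

*Proof.* Put $L=\lceil n^{2/3}\rceil$, and attach to $x\in X$ the scale
$$\varepsilon=\varepsilon(x)=\min\{\Lambda^{-2n},\,|x_1-x|,\dots,|x_L-x|\}.$$
Points with $\varepsilon=0$ have period at most $L$ and contribute at most $L^{L+1}$ patterns. Assume $\varepsilon>0$. For $i<n$ and $0<j-i\le L$,
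$$|x_i-x_j|\ge\Lambda^{-n}\varepsilon>2\varepsilon^2. \tag{3}$$
Thus a ball of radius $\varepsilon^2$ contains $x_i$ for at most $2n^{1/3}$ indices $i<n$.

**Step 1: removing a small set $E$ of indices.** Let
$$\mathcal K=\{0<k<n:\ |x_k-x|\le\varepsilon^{2B+2}\},$$
so that $|\mathcal K|\le2n^{1/3}$. For $k\in\mathcal K$ write $x_k-x=d_ku_k$ with $d_k=|x_k-x|$, taking $u_k=0$ if $d_k=0$. Taylor's formula gives, for $i<n$,
$$|F_{i+k}(x)-F_i(x)-d_kDF_i(x)u_k|\le C\Lambda^nd_k^2\le d_k\varepsilon^{2B+1}. \tag{4}$$
If $d_k>0$, it also gives $|DT^i(x)u_k|\ge\Lambda^{-n}-\Lambda^nd_k\ge\varepsilon^2$.

For such $k$, apply (3) and Lemma 1(ii) at scale $\varepsilon^2$. Each block of $L$ consecutive indices contains fewer than $m$ indices $i$ with $|DF_i(x)u_k|\le\varepsilon^{2B}$. Put all these indices into $E$. Over all $k$ there are $O(n^{2/3})$ of them.

Next let $\zeta=\varepsilon^{2B+3}$. If $i<j<n$ and $j-i\notin\mathcal K$, then $|x_i-x_j|\ge\Lambda^{-n}\varepsilon^{2B+2}\ge\zeta$. Call such a pair *critical* if $|F_i(x)-F_j(x)|\le\zeta^B$.

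Take a maximal family of critical pairs whose orbit points all have mutual distances at least $\zeta$. By Lemma 1(i) it has fewer than $m$ members. Add to $E$ every $i$ for which $x_i$ is within $\zeta$ of one of these points. By maximality, $E$ now meets every critical pair, and still $|E|=O(n^{2/3})$.

Put $R=B(2B+3)+1$. Suppose that numbers $\widetilde F_i$ and covectors $\widetilde D_i$ satisfy
$$|\widetilde F_i-F_i(x)|\le\varepsilon^R,\qquad\|\widetilde D_i-DF_i(x)\|\le\varepsilon^R\qquad(i<n). \tag{5}$$
By (4) and the definition of $E$, for all $i<j$ outside $E$,
$$\operatorname{sgn}(F_j(x)-F_i(x))=\begin{cases}\operatorname{sgn}(\widetilde D_iu_{j-i}),&j-i\in\mathcal K,\\ \operatorname{sgn}(\widetilde F_j-\widetilde F_i),&j-i\notin\mathcal K.\end{cases} \tag{6}$$

Call a polynomial map $\theta\mapsto(\widetilde F_i,\widetilde D_i)_{i<n}$ a *model* if it has $O(n^{2/3})$ variables and degree $O(n)$. We construct at most $Ce^{2\gamma n}$ models such that each $x$ in the Bowen ball with $\varepsilon(x)>0$ satisfies (5) at some value of some model.

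**Step 2: models when $\varepsilon<e^{-C_0n}$.** The constant $C_0>2\log\Lambda$ is chosen below. In this case $\varepsilon=|v_*|$, where $v_*=x_q-x$ for some $q\le L$. Put
$$g(w)=T^q(x+w)-T^q(x),\qquad g_v(w)=v+g(w).$$
For $i=kq+s<n$ with $0\le s<q$, let
$$H_i(v,w)=F_s\big(x+g_v^{\,k}(w)\big),$$
where $g_v^k$ is the $k$-th iterate. Then $F_i(x+w)=H_i(v_*,w)$.

As a function of $(v,w)$, $H_i$ is a composition of $O(n)$ maps with uniformly bounded $\|\cdot\|_{R+2}$. These are copies of $\mathrm{id}\times T$, affine maps, and $f$. So we can choose $C_0$, depending only on $T$, $f$, $\Lambda$ and $R$, with $\|H_i\|_{R+2}\le e^{C_0n}$.

Replace $H_i(v,0)$ and $\partial_wH_i(v,0)$ by their Taylor polynomials of degree $R$ at $v=0$. At $v_*$ the error is at most $e^{C_0n}\varepsilon^{R+1}\le\varepsilon^R$, so (5) holds.

Since $g(0)=0$, each Taylor coefficient of order $j\ge1$ of $(v,w)\mapsto g_v^k(w)$ at the origin is a universal polynomial in the Taylor coefficients of $g$ of order at most $j$. Its degree is at most $jk$, by induction on $k$.

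Our approximations are therefore universal polynomials of degree $O(n)$ in $O(q)$ variables. The variables are $v_*$ and the Taylor coefficients of order at most $R+1$ of $g$ at $0$ and of $F_0,\dots,F_{q-1}$ at $x$. This gives one model for each $q\le L$.

**Step 3: models when $\varepsilon\ge e^{-C_0n}$.** Choose $r$ with $(\Lambda e^{RC_0})^{N/r}<e^\gamma$, and take $\varepsilon_0$ from Yomdin's theorem. For each of its maps $\psi$,
$$DF_i\circ\psi=Df(T^i\psi)\,DT(T^{i-1}\psi)\cdots DT(\psi).$$
Every factor has bounded $\|\cdot\|_r$, and $\|DT\|\le\Lambda^{1/2}$. By Leibniz's rule, $\|DF_i\circ\psi\|_r\le C_rn^r\Lambda^{n/2}\le\Lambda^n$ for large $n$. The same bound holds for $F_i\circ\psi$.

Divide $[0,1]^N$ into at most $e^{\gamma n}$ cubes of diameter at most $(\Lambda e^{RC_0})^{-n/r}$. On each cube, the Taylor polynomials of degree $r-1$ of $F_i\circ\psi$ and $DF_i\circ\psi$ have error at most $e^{-RC_0n}\le\varepsilon^R$. This gives at most $Ce^{2\gamma n}$ models, each in $N$ variables.

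**Step 4: counting.** Fix a model and the sets $\mathcal K$ and $E$. The signs in (6) are signs of at most $n^2$ polynomials of degree $O(n)$ in the $O(n^{2/3})$ variables $\theta$ and $(u_k)_{k\in\mathcal K}$. They form $\exp O(n^{2/3}\log n)$ sign vectors.

A bound of the same form holds for the choices of $\mathcal K$ and $E$, and for the insertion of the indices in $E$. Multiplying by the number of models proves the proposition. ∎

### 3.3. Conclusion

Covering $X$ by Bowen balls gives $\limsup\frac1n\log\#\Pi_n\le h_{\rm top}(T)+3\gamma$. If $\mathcal Q$ is a finite partition of diameter at most $\varepsilon_0$, then $H_\mu(\Pi_n)\le H_\mu(\mathcal Q^n)+3\gamma n$ for every $\mu$ and all large $n$. Letting $\gamma\to0$ proves both upper bounds.

For the lower bounds, let $x\ne y$ be non-periodic. Since $T$ is injective, we can successively choose $i_1,\dots,i_m$ so that the $2m$ points $x_{i_l},y_{i_l}$ are distinct. Lemma 1(i), with $\varepsilon\to0$, shows that $F_{i_l}(x)\ne F_{i_l}(y)$ for some $l$.

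So the functions $F_i$ separate non-periodic points, and hence generate the Borel $\sigma$-algebra on that set. Thus $h(f)=h_\mu(T)$ for aperiodic $\mu$, and (2) gives the metric lower bound.

A general $\mu$ is $t\mu'+(1-t)\mu''$, with $\mu'$ aperiodic and $\mu''$ carried by periodic points. Then $h_\mu=th_{\mu'}$ and $H_\mu(\Pi_n')\ge tH_{\mu'}(\Pi_n')$, so the lower bound holds for $\mu$ too. Finally, $\log\#\Pi'_n\ge H_\mu(\Pi'_n)$ and the variational principle give the topological lower bound. ∎

## 4. Proof of Theorem B

### 4.1. One observable carries all the entropy

The next lemma needs no regularity. It shows that in the prevalence statement of [AKM, Theorem 2.13] one observable suffices, for any invariant measure. Compare the projection theorems with countably many exceptions in [Wu].

**Lemma 3.** *Let $T$ be any Borel map preserving $\mu$, and let $f_0$ be Borel. Then $h(f_a)=h_\mu(T)$ for all $a$ outside a countable union of affine hyperplanes.*

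*Proof.* Choose finite partitions $\mathcal P_{a,k}$ increasing to $\sigma(f_a)$, so that $h(f_a)=\lim_kh(\mathcal P_{a,k})$. Write $h(\mathcal P|\mathcal Q)=\lim\frac1nH(\mathcal P^n|\mathcal Q^n)$. Fix a countable family of finite partitions that is dense in the Rokhlin metric $H(\mathcal P|\mathcal Q)+H(\mathcal Q|\mathcal P)$.

For $\mathcal Q$ in this family and rational $\varepsilon>0$ with $h(\mathcal Q)+(N+1)\varepsilon<h_\mu(T)$, put
$$A(\mathcal Q,\varepsilon)=\{a:\ h(\mathcal P_{a,k}|\mathcal Q)\le\varepsilon\text{ for all }k\}.$$

Every $a$ with $h(f_a)<h_\mu(T)$ lies in one of these sets. Indeed, choose $\varepsilon$ with $h(f_a)+(N+2)\varepsilon<h_\mu(T)$. Then choose $k_0$ with $h(f_a)-h(\mathcal P_{a,k_0})<\varepsilon/2$, and $\mathcal Q$ within $\varepsilon/2$ of $\mathcal P_{a,k_0}$.

Suppose $A(\mathcal Q,\varepsilon)$ contained affinely independent points $a_0,\dots,a_N$. The values $f_{a_l}(x)$ determine $x$, so
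$$h_\mu(T)=\lim_kh\Big(\bigvee_l\mathcal P_{a_l,k}\Big)\le h(\mathcal Q)+(N+1)\varepsilon,$$
a contradiction. Hence each $A(\mathcal Q,\varepsilon)$ lies in a hyperplane. ∎

### 4.2. Conventions

Rescale so that $\operatorname{diam}X\le1$. Use the same $\alpha$ and $G$ for $T$ and a tame observable $f$, and then double $G$. Now $G\ge2$, both maps are $G(x)$-Lipschitz on the ball of radius $1/G(x)$ about $x$, and $|Ty-Tx|\le G(x)|y-x|$ for all $x,y\in X$.

Put $G_\ell(x)=\prod_{i<\ell}G(x_i)$, and define $DF_s$ by the chain rule. If $s<\ell$ and $|y-x|,|z-x|\le r\le1/G_\ell(x)$, then
$$\begin{aligned}|F_s(y)-F_s(z)|&\le G_\ell(x)|y-z|,\\ |F_s(y)-F_s(z)-DF_s(x)(y-z)|&\le G_\ell(x)^2r^\alpha|y-z|.\end{aligned} \tag{7}$$
Indeed, $y_i$ and $z_i$ lie within $G_i(x)r$ of $x_i$. By (1), the relative linearization errors $E_i$ after $i$ steps satisfy $E_{i+1}\le G(x_i)\big(E_i+G_i(x)^2r^\alpha\big)$. Hence $E_i\le G_i(x)^2r^\alpha$.

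We refine partitions by *revealing* finite-valued functions. Say that $V$ has **cost** $c(x)$ given $U$ if $-\log q(V|U)\le c$ for some weights $q(v|u)\ge0$ with $\sum_vq(v|u)\le1$. Costs of successive revelations add. The conditional information function satisfies $\int e^{I(V|U)-c}\,d\mu\le1$, so
$$H(V|U)\le\int c\,d\mu,\qquad \mu\{I(V|U)>c+t\}\le e^{-t}. \tag{8}$$
A choice among $M$ known possibilities costs $\log M$. For any fixed $0<p<1$, a subset $J$ of a known $M$-element set costs $|J|\log(1/p)+pM$, because $\sum_Jp^{|J|}\le e^{pM}$.

### 4.3. Fine resolution costs little

Put $\delta=\delta_n=\exp(-n^{2/3})$.

**Proposition 4.** *For every $\varepsilon>0$ there are a finite partition $\mathcal Q$ and finite partitions $\mathcal R_n$ refining $\mathcal Q^{n+1}$ with the following properties.*

* *If $x,y$ lie in one atom of $\mathcal R_n$, then $|x_i-y_i|\le\delta_n$ for $0\le i\le n$.*
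* *Given $\mathcal Q^{n+1}$, the partition $\mathcal R_n$ has a cost $c_n\ge0$ such that $c_n/n$ converges, almost everywhere and in $L^1$, to a function $c$ with $\int c\,d\mu<\varepsilon$.*

For diffeomorphisms, related results are due to Thieullen [Th] and to Ben Ovadia and Rodriguez Hertz [BR]. The use of determinants below is inspired by the Thouless formula and [CS].

*Proof.* Define $\mathcal L_x:(\mathbb R^N)^{n+1}\to(\mathbb R^N)^n$ by
$$(\mathcal L_xe)_i=e_{i+1}-DT(x_i)e_i\qquad(0\le i<n).$$
For $0\le\eta\le1$ put $\Delta_n^\eta(x)=\log\det(\mathcal L_x\mathcal L_x^*+\eta I)$.

Deleting the first block column of $\mathcal L_x$ leaves a unitriangular matrix, so $\Delta_n^\eta\ge0$ by Cauchy–Binet. The determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. Hence $\Delta^\eta_{n+k}\le\Delta^\eta_n+\Delta^\eta_k\circ T^n$. Also $\Delta^\eta_1\le N\log(2+G^2)$.

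By Kingman's theorem, $\Delta_n^\eta/n$ converges almost everywhere and in $L^1$ to a function $d^\eta$ with $\int d^\eta=\inf_n\frac1n\int\Delta_n^\eta$. Exchanging the infima over $n$ and $\eta>0$ gives
$$\int(d^\eta-d^0)\,d\mu\to0\qquad(\eta\to0). \tag{9}$$

Let $\gamma=\alpha/4$, fix $0<\eta\le1/2$, and define $r_0=\eta^{1/\gamma}$ and $r_{k+1}=r_k^{1+\gamma}$. Constants below do not depend on $\eta$. Take $\mathcal Q$ of diameter at most $r_0$ and start from $\mathcal Q^{n+1}$. Suppose that any two points in an atom of the current partition satisfy $|x_i-y_i|\le r=r_k$ for $0\le i\le n$. We improve $r$ to $r^{1+\gamma}$ in three steps.

(a) Reveal the set $J_k=\{i<n:G(x_i)>r^{-\gamma}\}$. Reveal also the number $m_k$ of the $Nn$ singular values of $\mathcal L_x$ that are at most $r^\gamma$. This costs $|J_k|\log(1/r)+rn+\log(Nn+1)$.

(b) Choose a reference point $y$ in each resulting atom, and put $e=(x_i-y_i)_{i\le n}$. Delete from $\mathcal L_y$ the block rows in $J_k$, obtaining $\mathcal L'$. By (1), $|\mathcal L'e|\le\sqrt n\,r^{1+3\gamma}$.

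Let $V$ be spanned by the eigenvectors of $(\mathcal L')^*\mathcal L'$ with eigenvalue at most $r^{2\gamma}$. The min–max principle gives $\dim V\le N+m_k+N|J_k|$. Moreover
$$|e|\le\sqrt{n+1}\,r,\qquad \operatorname{dist}(e,V)\le\sqrt n\,r^{1+2\gamma}.$$
So there is a net in $V$ with at most $(3r^{-2\gamma})^{\dim V}$ points, depending only on the atom, that contains a point $v$ with $|e-v|\le2\sqrt{n+1}\,r^{1+2\gamma}$. Reveal $v$.

(c) At most $16(n+1)r^{2\gamma}$ indices have $|e_i-v_i|>r^{1+\gamma}/2$. Reveal them, and for each one reveal a grid cube of diameter $r^{1+\gamma}$ containing $x_i$. This costs at most $Cnr^\gamma$.

The resolution is now $r_{k+1}$. With $t_k=\log(1/r_k)$, the three steps cost at most
$$C\big[(1+m_k+|J_k|)\,t_k+nr_k^\gamma+\log n\big].$$
Stop when $r_k\le\delta_n$, which takes $O(\log n)$ rounds. The $t_k$ grow geometrically, so $\sum_{t_k\le u}t_k\le Cu$.

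A singular value $\sigma$ contributes to $\sum m_kt_k$ only if $\sigma\le\eta$. It then contributes at most $C\log(1/\sigma)\le C\log(1+\eta/\sigma^2)$. Similarly, an index $i$ contributes to $\sum|J_k|t_k$ only if $G(x_i)>1/\eta$, and then at most $C\log G(x_i)$. The total cost is therefore at most
$$c_n=C\Big[\Delta_n^\eta-\Delta_n^0+\sum_{i<n}\big(\mathbf 1_{G>1/\eta}\log G\big)(x_i)+\eta n+n^{2/3}\Big].$$
Birkhoff's theorem and (9) finish the proof once $\eta$ is small. ∎

### 4.4. Comparisons below the resolution

Put $K=\sqrt n$. Call a pair $0\le i<j<n$ *resonant* if
$$|f(x_i)-f(x_j)|<e^{-K}|x_i-x_j|.$$
Let $\rho_n(f)$ be the expected number of resonant pairs. No lower bound on the distances $|x_i-x_j|$ is assumed.

**Proposition 5.** *If $T$ and $f$ are tame, then $H(\Pi_n|\mathcal R_n)\le C\big(n^{9/10}+\rho_n(f)\big)\log n$ for large $n$.*

*Proof.* **Step 1: a sparse set of times.** We use a difference cover, as in suffix sorting [BK]. Let $b=\lfloor n^{1/10}\rfloor$, $\ell=b^2$, and
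$$S=\{0\le t\le n-\ell:\ b\mid t\ \text{ or }\ (t\bmod\ell)<b\}.$$
Then $|S|\le Cn^{9/10}$. For any $i,j\in[\ell,n-\ell]$ there is $0\le s<\ell$ with $i-s,\,j-s\in S$. Indeed, the $b$ values of $s$ with $((i-s)\bmod\ell)<b$ cover all residues modulo $b$, and we take the one congruent to $j$.

Strictly preperiodic points form a null set, which we discard. Then $T$ is injective on every orbit. Reveal the period of $x$ if it is less than $n$; this determines all equalities $x_i=x_j$. Let $S'\subset S$ consist of the first index of each distinct point of $\{x_t:t\in S\}$. For a pair $e=\{t,u\}\subset S'$ put $|e|_s=|x_{t+s}-x_{u+s}|>0$.

**Step 2: spanning trees.** Let $\phi(x)$ be the minimum of $\sum_{e\in\tau}\log|e|_0$ over spanning trees $\tau$ on $S'$, and let $\tau_*$ be a minimizer. Since $\phi(x)$ depends only on the set $\{x_t:t\in S\}$, the corresponding minimum for $|e|_s$ is $\phi(T^sx)$.

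Put $W=\sum_{t\in S}\log G_\ell(x_t)$, so that $\int W\le Cn\ell$. For $s<\ell$ and either endpoint $t$ of $e$, we have $|e|_s\le G_\ell(x_t)|e|_0$. Root $\tau_*$ and charge each edge to its endpoint farther from the root. This gives
$$\sum_{e\in\tau'}\log|e|_s\le\sum_{e\in\tau'}\log|e|_0+W\qquad\text{for all }\tau'\subset\tau_*. \tag{10}$$
In particular $U_s=W+\phi-\phi\circ T^s\ge0$. This inequality survives truncating $\phi$ at $\pm M$. Invariance of $\mu$ and Fatou's lemma then give $\int U_s\le\int W$, even if $\phi$ is not integrable.

For $s<\ell$, give each pair $e$ the weight
$$w_s(e)=\begin{cases}\min\{|e|_0,\ \exp(K)|e|_s\},&e\in\tau_*,\\ \exp(K)|e|_s,&e\notin\tau_*.\end{cases}$$
Let $\tau_s$ be a spanning tree minimizing $\sum\log w_s$. Call an edge of $\tau_s$ *old* if it lies in $\tau_*$ and $w_s(e)=|e|_0$, and *new* otherwise. If there are $\nu_s$ new edges, then by (10)
$$\phi(x)\ge\sum_{e\in\tau_*}\log w_s(e)\ge\sum_{e\in\tau_s}\log w_s(e)\ge\phi(T^sx)-W+K\nu_s.$$
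Hence $\nu_s\le U_s/K$, and
$$\int\sum_{s<\ell}\nu_s\,d\mu\le Cn\ell^2/K\le Cn^{9/10}.$$
By the exchange property of minimum spanning trees, each edge $e$ on the $\tau_s$-path from $t$ to $u$ satisfies
$$w_s(e)\le w_s(\{t,u\})\le \exp(K)\,|x_{t+s}-x_{u+s}|. \tag{11}$$

**Step 3: revealed data and variables.** Call $t\in S'$ *bad* if $\log G_\ell(x_t)>K$, and *good* otherwise. There are at most $W/K$ bad indices. Reveal:

* the bad indices and the tree $\tau_*$;
* for each $s$, the $\nu_s$ new edges of $\tau_s$ and the $\nu_s$ edges of $\tau_*$ that are not old edges of $\tau_s$;
* the resonant pairs and their signs.

The expected cost is at most $C(n^{9/10}+\rho_n)\log n$. Choose a reference point $y$ in each atom of the resulting refinement of $\mathcal R_n$.

Treat as real variables the coordinates of $x_t$ for $t\in S'$, and the numbers $F_s(x_t)$ for which $t$ is bad or is an endpoint of a new edge of $\tau_s$. The number $D$ of variables is constant on each atom, and
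$$D\le N|S|+\ell W/K+2\sum_s\nu_s.$$
Thus $\int D\,d\mu\le Cn^{9/10}$.

**Step 4: linearization.** For each edge $e=\{t,u\}$ of $\tau_s$ we approximate $F_s(x_t)-F_s(x_u)$ by an affine function of the variables, with coefficients depending only on the atom. If $e$ is new, or both endpoints are bad, the difference is already such a function. Otherwise $e$ is old and, say, $t$ is good. There are two cases.

* If $|y_t-y_u|\le\sqrt\delta$, use $DF_s(y_t)(x_t-x_u)$. By (7) the error is at most $\exp(2K)(2\sqrt\delta)^\alpha|e|_0$.
* If $|y_t-y_u|>\sqrt\delta$, replace the value of $F_s$ at each good endpoint by its value on the reference orbit. By (7) the error is at most $2\exp(K)\delta\le4\exp(K)\sqrt\delta\,|e|_0$.

Since $K=o(\log(1/\delta))$, the radius condition in (7) holds for large $n$, and every error is at most $\exp(-3K)w_s(e)$.

Now let $i,j\in[\ell,n-\ell]$ be a non-resonant pair with $x_i\ne x_j$. By Step 1, $x_i=x_{t+s}$ and $x_j=x_{u+s}$ for some $s<\ell$ and $t,u\in S'$ determined by the atom. Add the affine approximations along the $\tau_s$-path from $t$ to $u$. By (11), the sum differs from $f(x_i)-f(x_j)$ by at most
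$$n\exp(-2K)|x_i-x_j|<|f(x_i)-f(x_j)|.$$
So it has the same sign.

On each atom, these comparisons are therefore signs of at most $n^2$ fixed affine functions of $D$ variables. They cost at most $CD\log n$. Inserting the at most $2\ell$ remaining indices costs $C\ell\log n$. Taking expectations finishes the proof. ∎

### 4.5. Conclusion

We first show that the Borel set $A=\{a:\sum_n\rho_n(f_a)=\infty\}$ has dimension at most $N-1$. Otherwise Frostman's lemma gives a compactly supported probability measure $\nu$ on $A$ with $\nu(B(a,r))\le Cr^{N-1+\kappa}$ for some $\kappa>0$.

For fixed $x,i,j$, the parameters $a$ making the pair resonant lie in a slab of width $2e^{-\sqrt n}$. Such a slab has $\nu$-measure at most $Ce^{-\kappa\sqrt n}$. By Fubini,
$$\int\sum_n\rho_n(f_a)\,d\nu(a)\le C\sum_nn^2e^{-\kappa\sqrt n}<\infty,$$
a contradiction.

Fix $a$ outside $A$ and outside the hyperplanes of Lemma 3. We have
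$$I(\Pi_n)\le I(\mathcal Q^{n+1})+I(\mathcal R_n|\mathcal Q^{n+1})+I(\Pi_n|\mathcal R_n). \tag{12}$$
Integrating and using Propositions 4 and 5 gives $\limsup\frac1nH(\Pi_n)\le h(\mathcal Q)+\varepsilon$. Together with (2) and Lemma 3, this shows that $h_\mu(T)$ is finite and that $\frac1nH(\Pi_n)\to h_\mu(T)$.

For the pointwise statement, divide (12) by $n$ and consider its three terms.

* The first has limit at most $h(x)$, by the Shannon–McMillan–Breiman theorem.
* The second has upper limit at most $c(x)$, by (8) with $t=2\log n$ and Borel–Cantelli.
* The third tends to zero almost everywhere along $n=k^{20}$, because its integrals are summable along that sequence.

Since $I(\Pi_n)$ increases with $n$, we get $\limsup\frac1nI(\Pi_n)\le h(x)+c(x)$ along all $n$. As $\int c<\varepsilon$ and $\varepsilon$ is arbitrary, the upper limit is at most $h(x)$ almost everywhere.

Conversely, $\liminf\frac1nI(\Pi_n')$ is at least the Shannon–McMillan–Breiman limit $h_d(x)$ of the partition $\Pi_d'$. We have $h_d\le h$ and $\int h_d=h(\Pi_d')\to h_\mu(T)=\int h$. This proves convergence almost everywhere. Convergence in $L^1$ follows from Scheffé's lemma. ∎

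## 5. Proof of Theorem C

### Part 1

We construct $C^1$ maps $T_k:[0,1]\to(0,1)$ with periodic orbits $(z_{k,j})_{j\in\mathbb Z/p_k}$. Each $z_{k,j}$ lies in the interior of a closed interval $I_{k,j}$, of length at most $2^{-k}$, on which $T_k$ is affine. For fixed $k$ these intervals are disjoint, and $I_{k+1,j}\subset I_{k,\,j\bmod p_k}$.

The absolute slope at $z_{k,0}$ will be $\eta_k=2^{-k}e^{10}$, and the absolute multiplier $\lambda_k$ of the orbit will be at least $e^{8p_k}$. Start with a fixed point of slope $e^{10}$.

Given $T_k$, let $M=\lfloor\lambda_k/4\rfloor$, and let $I$ be an interval of very small radius $r$ about $z_{k,0}$. On $I$, replace $T_k$ by a zigzag centred at height $T_k(z_{k,0})$, with $M$ equal laps of slopes $\pm\eta_k/2$. Round the corners outside the middle two-thirds of the laps, and join the result to $T_k$ within distance $2r$ of $z_{k,0}$.

This can be done with slopes at most $C\eta_k$, so the new map satisfies $\|T_{k+1}-T_k\|_{C^1}\le C\eta_k$ with $C$ absolute. Take $r$ so small that the range stays in $(0,1)$ and the next $p_k-1$ images of $I$ lie in the interiors of the corresponding $I_{k,j}$.

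The return map $T_{k+1}^{p_k}$ has slopes $\pm\lambda_k/2$ on the laps, and each lap has length $2r/M\ge8r/\lambda_k$. Hence the middle half of each lap contains an interval mapped affinely onto $I$.

Take a de Bruijn cycle of order $m$ on $M$ letters: a cyclic word of length $M^m$ containing each word of length $m$ exactly once. It codes a periodic orbit of period $p_{k+1}=p_kM^m$, which we index so that $z_{k+1,0}\in I$. Choose small intervals $I_{k+1,j}$ around its points. We have
$$\frac{\log\lambda_{k+1}}{p_{k+1}}=\frac{\log\lambda_k}{p_k}-\frac{\log2}{p_k}.$$
Since $p_k\ge2^k$, this stays at least $10-2\log2>8$, which completes the induction. In particular $\log M\ge5p_k$. At each step we choose $m$ so large that $M\log(m+1)\le m$.

The maps $T_k$ converge in $C^1$ to a map $T$. For $\omega=(\omega_k)$ in the odometer $\varprojlim\mathbb Z/p_k$, put $\pi(\omega)=\lim_kz_{k,\omega_k}$. Then $\pi$ is continuous and injective, and $T\pi(\omega)=\pi(\omega+1)$. The image $\mu$ of Haar measure is ergodic and has entropy zero.

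Let $n=mp_k$, with $m$ and $M$ from step $k$. The first $n$ iterates of $\pi(\omega)$ lie in distinct intervals $I_{k+1,j}$. So they have the same pattern as the $T_{k+1}$-orbit of $z_{k+1,\omega_{k+1}}$.

Given $\omega_k$, that orbit segment visits $I$ at $m$ known times, and its word of laps is uniform among $M^m$ words. The word is determined by the order of these visits together with the number of occurrences of each letter. Therefore, for every strictly monotone observable,
$$H_\mu(\Pi_n)\ge m\log M-M\log(m+1)\ge4n.\qquad∎$$

### Part 2

Choose disjoint open balls $U_k$ with $m_k=\mu(U_k)>0$, and increasing integers $n_k$ with $m_k\log(m_kn_k/e)\ge k$. Fix $k$ and let $V_n(x)=\{i<n:x_i\in U_k\}$.

Take a Rokhlin tower. On its non-atomic base, choose independent uniform $[0,1]$-valued variables, one for each level, independent of the $U_k$-itinerary through the tower. Define $\xi$ on each level by the corresponding variable, and put $\xi=0$ off the tower.

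If the tower is tall and nearly fills $X$, then for all $n\le n_{k+1}$ the joint law of $V_n$ and the ordering of $(\xi(x_i))_{i\in V_n}$ is arbitrarily close to the law in which the ordering is uniform given $V_n$. This remains true if $\xi|_{U_k}$ is replaced by a function $g_k\in C_c^\infty(U_k)$ close enough to it in measure.

We can thus make the conditional entropy of that ordering, given $V_n$, at least
$$\int\log(|V_n|!)\,d\mu-1\ge m_kn\log(m_kn/e)-1,$$
where we used $v!\ge(v/e)^v$ and Jensen's inequality.

Let $f=\sum_k\varepsilon_kg_k$, with $\varepsilon_k>0$ so small that $f$ is $C^\infty$. On $U_k$ it orders points as $g_k$ does. Hence $H_\mu(\Pi_n)\ge kn-1$ for $n_k\le n\le n_{k+1}$. ∎

### Part 3

This is a smooth instance of the phenomenon found in [Mi]. Let $T(x)=e^{-1/x^2}\sin(1/x)$ and $T(0)=0$. Since $|Tx|\le|x|/2$, the only invariant measure is the point mass at $0$, so $h_{\rm top}(T)=0$.

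Every interval $(0,t)$ or $(-t,0)$ is mapped onto a neighbourhood of $0$. By induction, every finite sequence of signs of $x_0,x_1,\dots$ occurs for orbits arbitrarily close to $0$. Since $\operatorname{sgn}(x_i-x_{i+1})=\operatorname{sgn}x_i$ and $f$ is strictly monotone near $0$, at least $2^{n-1}$ patterns occur. ∎
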